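\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,indentfirst}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Remark}{Remark}

\newcommand{\calS}{\mathscr S}
\newcommand{\calL}{\mathscr L}
\renewcommand{\P}{{\bf P}}
\newcommand{\E}{{\bf E}}
\newcommand{\eps}{\varepsilon}

\title{\large\bf A short proof of the local asymptotics\\
for randomly stopped subexponential sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We give a short, self-contained proof of the theorem of Asmussen, Foss
and Korshunov on the probability that a randomly stopped sum falls in
$(x,x+T]$, $T\le\infty$, together with its converse. The main
observation is that, once a locally subexponential distribution is
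restricted to a distant half-line, adding one more summand increases
its interval probabilities by a factor of at most $1+\eps$. A union
bound then gives the upper estimate with the right constant.
\\[2mm]
{\it Keywords}: randomly stopped sums, local subexponentiality,
Kesten's bound, single big jump.
\end{abstract}

\section{Introduction}

Let $F$ and $G$ be probability distributions on $[0,\infty)$, with
distribution functions $F(x)=F[0,x]$ and $G(x)=G[0,x]$. Given
$0<T\le\infty$, put $\Delta=(0,T]$ and
$$
f(x)=F(x+\Delta),\qquad g(x)=G(x+\Delta),\qquad x\in{\bf R},
$$
where $x+\Delta=(x,x+T]$ is read as $(x,\infty)$ if $T=\infty$. We
always assume that $f(x)>0$ for all large $x$. One writes
$F\in\calL_\Delta$ if $f$ is {\em long-tailed}, that is,
$f(x+t)\sim f(x)$ as $x\to\infty$ uniformly in $t\in[0,1]$. If, in
addition, $F^{*2}(x+\Delta)\sim2f(x)$, then $F$ is
{\em $\Delta$-subexponential}, $F\in\calS_\Delta$.

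Let $\zeta_1,\zeta_2,\ldots$ be independent with distribution $G$, and
put $S_0=0$, $S_n=\zeta_1+\cdots+\zeta_n$. Let $\tau$ be a
non-negative integer-valued random variable, independent of the
$\zeta$'s, with $p_n=\P(\tau=n)$. The central result on the class
$\calS_\Delta$ is due to Asmussen, Foss and Korshunov
\cite[Theorem 2]{AFK}:

\begin{Theorem}\label{main}
Suppose that $g(x)/f(x)\to c\in[0,\infty)$ as $x\to\infty$ and that
$\E\tau<\infty$.

{\rm(i)} Let $F\in\calS_\Delta$, and let $\E(1+\delta)^\tau$ be finite
for some $\delta>0$. Then
\begin{equation}\label{asymp}
\lim_{x\to\infty}\frac{\P(S_\tau\in x+\Delta)}{f(x)}=c\,\E\tau.
\end{equation}

{\rm(ii)} Conversely, let \eqref{asymp} hold with $c>0$, and let
$p_n>0$ for some $n\ge2$. If $T<\infty$, suppose also that
$F\in\calL_\Delta$. Then $F\in\calS_\Delta$.
\end{Theorem}

The case $T=\infty$, $G=F$ is classical; see Chistyakov \cite{Ch},
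Chover {\em et al.} \cite{CNW} and Embrechts {\em et al.} \cite{EGV}.
In \cite{AFK}, assertion (i) is reached through the asymptotics of a
convolution of two distributions, an induction giving
$G^{*n}(x+\Delta)/f(x)\to nc$ for each $n$, and a separate recursion
giving a local form of Kesten's bound \cite[Section IV.4]{AN}, which
justifies summation over $n$. The same chain of results appears in the
monograph \cite[Chapter 4]{FKZ} and, for two-sided distributions, in
Matsui and Watanabe \cite{MW}. Assertion (ii) is derived in \cite{AFK}
from the closure of $\calL_\Delta$ under convolution and a downward
induction on $n$ (or, if $T=\infty$, from lemmas of \cite{Ch} and
\cite{EGV}), followed by a transfer from $G$ to $F$.

Our purpose is to show that most of these steps can be dropped. Take
$G=F\in\calS_\Delta$ for the moment, and let $F_a$ be the restriction
of $F$ to $(a,\infty)$. It follows almost at once from the definition
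that, for each $\eps>0$ and a suitable $a$,
\begin{equation}\label{idea}
(F_a*F)(x+\Delta)\le(1+\eps)F_a(x+\Delta)
\quad\mbox{for {\em all} real }x.
\end{equation}
This inequality can be iterated. Since $S_n>na$ forces some summand to
exceed $a$, it gives
\begin{equation}\label{idea2}
F^{*n}(x+\Delta)\le n(1+\eps)^{n-1}f(x)\quad\mbox{for }x\ge na.
\end{equation}
Unlike Kesten's bound, \eqref{idea2} contains no unspecified factor.
It therefore replaces both that bound and the asymptotics for fixed
$n$. The converse needs neither convolution closure nor induction: one
comparison lemma passes directly from $n$ summands with law $G$ to two
summands with law $F$. Beyond the standard convergence theorems for
integrals, no outside result is used.

The closest earlier arguments known to us are the following.
Finkelshtein and Tkachov \cite[Section 2]{FT} obtain Kesten's bound
for densities by iterating an inequality of the type \eqref{idea}.
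Their test function is a high convolution power capped at a small
constant, so the asymptotics for fixed $n$ are needed beforehand and
an unspecified factor remains. Denisov {\em et al.}
\cite[Lemmas 2.4 and 2.5]{DDS} split a sum according to the number of
summands above a level and bound the powers $F_a^{*k}$ geometrically.
Denisov and Wachtel \cite{DW} use supermartingales to obtain
subexponential asymptotics for the maximum of a random walk. What we
believe to be new is the combination of \eqref{idea} with the union
bound, and the one-step proof of the converse. Our two lemmas are
variants of known facts, credited in Remark \ref{credit}.

In Section \ref{Large}, we prove these lemmas. In Section
\ref{Bound}, we establish \eqref{idea} and \eqref{idea2} for a general
$G$. Section \ref{Stopped} contains the proof of Theorem \ref{main}.

\section{Sums with one or two large summands}\label{Large}

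In this section $F\in\calL_\Delta$, so that $f(x-y)\sim f(x)$
uniformly for $y$ in any bounded set. All measures are finite,
non-negative and concentrated on $[0,\infty)$. For a measure $\mu$ and
$a>0$, we denote by $\mu_a$ the restriction of $\mu$ to $(a,\infty)$.

\begin{Definition}
We write $\mu\preceq\nu$ if $\mu(x+\Delta)\le\nu(x+\Delta)$ for all
real $x$, and we put
$$
\|\mu\|=\limsup_{x\to\infty}\frac{\mu(x+\Delta)}{f(x)},\qquad
D(\mu)=\lim_{a\to\infty}\|\mu_a*\mu_a\|.
$$
\end{Definition}

The last limit exists in $[0,\infty]$ by monotonicity. The quantity
$\|\mu\|$ is subadditive and is unchanged when $\mu$ is shifted. Also,
$\mu\preceq\nu$ implies $\mu*\lambda\preceq\nu*\lambda$ for any
measure $\lambda$, because
$(\mu*\lambda)(x+\Delta)=\int\mu(x-y+\Delta)\,\lambda(dy)$.

Fix $a>0$, and let $N_n$ be the number of indices $i\le n$ with
$\zeta_i>a$. If $S_n>na$ and $N_{n-1}=0$, then necessarily
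$\zeta_n>a$. Hence, when $g(x)/f(x)\to c$, symmetry gives, for fixed
$n\ge1$ and $na\le x\to\infty$,
\begin{align}
\P(S_n\in x+\Delta,\ N_n=1)
&=n\,\E\bigl(g(x-S_{n-1});\ N_{n-1}=0\bigr)\nonumber\\
&=\bigl(cnG(a)^{n-1}+o(1)\bigr)f(x).\label{one}
\end{align}

\begin{Lemma}\label{criterion}
A distribution $F\in\calL_\Delta$ belongs to $\calS_\Delta$ if and
only if $D(F)=0$.
\end{Lemma}

\begin{proof}
By \eqref{one} with $G=F$ and $n=2$,
$$
F^{*2}(x+\Delta)=(2F(a)+o(1))f(x)+(F_a*F_a)(x+\Delta).
$$
Divide by $f(x)$, let $x\to\infty$, and then let $a\to\infty$. The
ratio $F^{*2}(x+\Delta)/f(x)$ has lower limit at least $2$ and upper
limit equal to $2+D(F)$.
\end{proof}

\begin{Lemma}\label{compare}
Let $\|\nu_1\|<\infty$ and $C<\infty$. If
$\mu(x+\Delta)\le C\nu_i(x+\Delta)$ for $i=1,2$ and all large $x$,
then $D(\mu)\le C^2\|\nu_1*\nu_2\|$.
\end{Lemma}

\begin{proof}
Take $b$ so large that the hypothesis holds for $x\ge b$. Let $I_b$ be
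the unit mass at $b$, and put $m=\mu(b,\infty)$. Then
$$
\mu_b\preceq C\nu_i+mI_b,\qquad i=1,2.
$$
Indeed, for $x\ge b$ this is the hypothesis. For $x<b$, the interval
$x+\Delta$ has $\mu_b$-measure at most $m$ if it contains $b$, and
zero if it does not. Applying this relation to each factor in turn, we
get
$$
\mu_b*\mu_b\ \preceq\ C\nu_1*\mu_b+mI_b*\mu_b
\ \preceq\ C^2\nu_1*\nu_2+mI_b*(C\nu_1+\mu_b).
$$
Since $\|\mu_b\|\le C\|\nu_1\|$, it follows that
$\|\mu_b*\mu_b\|\le C^2\|\nu_1*\nu_2\|+2mC\|\nu_1\|$. Finally,
$m\to0$ as $b\to\infty$.
\end{proof}

\begin{Remark}\label{credit}
Lemma \ref{criterion} is \cite[Proposition 2]{AFK} with a fixed level
in place of a growing one. Replacing the two factors one after the
other, as in Lemma \ref{compare}, is the idea of \cite[Lemma 1]{AFK}
and, for $T=\infty$, of Foss {\em et al.}
\cite[Lemmas 3 and 4]{FKZ09}.
\end{Remark}

\section{A uniform bound for convolution powers}\label{Bound}

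If $c=0$, the function $g$ need not be long-tailed. For this reason we
state the bound in terms of a measure $H$ that dominates $G$.

\begin{Proposition}\label{bound}
Let $F\in\calS_\Delta$, and let $H\ge G$ be a measure such that
$H(x+\Delta)\sim\gamma f(x)$ for some $\gamma\in(0,\infty)$. For every
$\eps>0$ there is $a>0$ such that
$$
G^{*n}(x+\Delta)\le n(1+\eps)^{n-1}H(x+\Delta)
\quad\mbox{for all }n\ge1\mbox{ and }x\ge na.
$$
\end{Proposition}

\begin{proof}
Lemma \ref{compare} with $\nu_1=\nu_2=F_r$ gives
$D(H)\le4\gamma^2\|F_r*F_r\|$ for every $r>0$. Thus $D(H)=0$ by Lemma
\ref{criterion}, and we may fix $b>0$ with $\|H_b*H_b\|<\gamma\eps$.
Since $G_b\le H_b$,
$$
(H_b*G)(x+\Delta)\le
\int_{[0,b]}H(x-y+\Delta)\,G(dy)+(H_b*H_b)(x+\Delta).
$$
The integral equals $(\gamma G(b)+o(1))f(x)$, so
$\|H_b*G\|<\gamma(1+\eps)$. Hence there is $a\ge b$ such that
\begin{equation}\label{far}
(H_b*G)(x+\Delta)\le(1+\eps)H(x+\Delta)\quad\mbox{for }x\ge a.
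\end{equation}
We claim that
\begin{equation}\label{step}
H_a*G\preceq(1+\eps)H_a.
\end{equation}
For $x\ge a$ the required inequality follows from \eqref{far}, because
$H_a\le H_b$ and $H(x+\Delta)=H_a(x+\Delta)$. For $x<a$ the measure
$H_a$ has no mass on $(-\infty,x]$. Therefore
$H_a(x-y+\Delta)\le H_a(x+\Delta)$ for every $y\ge0$, and it suffices
to integrate against $G(dy)$.

Now let $x\ge na$. If $S_n\in x+\Delta$, then at least one of the $n$
summands exceeds $a$. By the union bound, the inequality $G_a\le H_a$,
and $n-1$ applications of \eqref{step},
\[
G^{*n}(x+\Delta)\le n\,(H_a*G^{*(n-1)})(x+\Delta)
\le n(1+\eps)^{n-1}H(x+\Delta).\qedhere
\]
\end{proof}

\section{Randomly stopped sums}\label{Stopped}

Both parts of Theorem \ref{main} use the same lower estimate. If
$F\in\calL_\Delta$, then \eqref{one} and Fatou's lemma give, for every
$a>0$,
\begin{equation}\label{lower}
\liminf_{x\to\infty}\frac{\P(S_\tau\in x+\Delta,\ N_\tau=1)}{f(x)}
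\ \ge\ c\sum_{k\ge1}kp_kG(a)^{k-1}\ \equiv\ L(a).
\end{equation}
By monotone convergence, $L(a)\to c\,\E\tau$ as $a\to\infty$.

\begin{proof}[Proof of Theorem {\rm\ref{main}(i)}]
By \eqref{lower}, the lower limit of the ratio in \eqref{asymp} is at
least $c\,\E\tau$. Take $\eps\in(0,\delta)$ and apply Proposition
\ref{bound} with $H=G+\eps F$ and $\gamma=c+\eps$. For $x>0$,
$$
\P(S_\tau\in x+\Delta)\le
\E\bigl(\tau(1+\eps)^{\tau-1}\bigr)H(x+\Delta)+\P(\tau>x/a).
$$
The last term is at most $(1+\delta)^{-x/a}\,\E(1+\delta)^\tau$. This
is $o(f(x))$: the increments $\ln f(x+t)-\ln f(x)$ tend to zero
uniformly in $t\in[0,1]$, and so $\ln f(x)=o(x)$. Consequently,
$$
\limsup_{x\to\infty}\frac{\P(S_\tau\in x+\Delta)}{f(x)}
\le(c+\eps)\,\E\bigl(\tau(1+\eps)^{\tau-1}\bigr).
$$
The right side is finite for $\eps<\delta$ and decreases to
$c\,\E\tau$ as $\eps\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main}(ii)}]
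Fix $n\ge2$ with $p_n>0$, and suppose first that $F\in\calL_\Delta$.
For $a>0$, put
$$
\nu_1=G_a,\qquad \nu_2=G_a*G^{*(n-2)},
$$
where $G^{*0}$ is the unit mass at zero. The events $\{N_\tau=1\}$ and
$\{\tau=n,\ \zeta_1>a,\ \zeta_2>a\}$ are disjoint, so
$$
p_n(\nu_1*\nu_2)(x+\Delta)\le
\P(S_\tau\in x+\Delta)-\P(S_\tau\in x+\Delta,\ N_\tau=1).
$$
By \eqref{asymp} and \eqref{lower}, this yields
$p_n\|\nu_1*\nu_2\|\le c\,\E\tau-L(a)$.

For every fixed $y$ we have $\nu_1(x-y+\Delta)/f(x)\to c$. In
particular $\|\nu_1\|=c$, and Fatou's lemma for the measure
$G^{*(n-2)}(dy)$ gives $\liminf_{x\to\infty}\nu_2(x+\Delta)/f(x)\ge c$.
Thus Lemma \ref{compare} applies with $\mu=F$ and $C=2/c$:
$$
D(F)\le\frac{4}{c^2p_n}\bigl(c\,\E\tau-L(a)\bigr).
$$
Letting $a\to\infty$, we obtain $D(F)=0$, and $F\in\calS_\Delta$ by
Lemma \ref{criterion}.

It remains to check that $F\in\calL_\Delta$ holds automatically when
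$T=\infty$. Here we adapt the classical argument for two summands
\cite{Ch}. By monotone convergence,
$$
\P(\zeta_i>x\mbox{ for some }i\le\tau)
=g(x)\sum_{k\ge1}p_k\sum_{j=0}^{k-1}G(x)^j\sim\E\tau\cdot g(x).
$$
This event is contained in $\{S_\tau>x\}$, whose probability has the
same asymptotics by \eqref{asymp}. So the difference of the two events
has probability $o(g(x))$. The difference occurs whenever $\tau=n$,
$\zeta_1\in(x-1,x]$ and $\zeta_2,\ldots,\zeta_n\in(1,x]$. Hence
$$
p_n\bigl(g(x-1)-g(x)\bigr)\bigl(g(1)-g(x)\bigr)^{n-1}=o(g(x)).
$$
Since $g(1)-g(x)\to g(1)>0$, we get $g(x-1)\sim g(x)$. Being monotone,
$g$ is therefore long-tailed, and so is $f\sim g/c$.
\end{proof}

\begin{Remark}
If $G=F$, one may take $H=F$ in the proof of (i). Lemma \ref{compare}
is then not needed for that part, and Proposition \ref{bound} becomes
\eqref{idea2}.
\end{Remark}

\begin{Remark}
Kesten's bound for $F\in\calS_\Delta$ was not used, but it follows
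from \eqref{idea2}. Since $\ln f(x)=o(x)$, there is $x_0$ such that
$f(x)\ge(1+\eps)^{-x/a}$ for $x\ge x_0$. For $x_0\le x<na$ we then
have $F^{*n}(x+\Delta)\le1\le(1+\eps)^nf(x)$. Together with
\eqref{idea2}, this gives
$$
F^{*n}(x+\Delta)\le n(1+\eps)^nf(x)
\quad\mbox{for all }n\ge1\mbox{ and }x\ge x_0.
$$
\end{Remark}

\end{document}
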